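\documentclass[12pt,a4paper]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cn}{\mathbb C^n}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rn}{\mathrm R}
\newcommand{\Cc}{\mathrm C}
\newcommand{\Sn}{\mathrm S}
\newcommand{\Hn}{\mathrm H}
\newcommand{\Nn}{\mathrm N}
\newcommand{\wt}{\widetilde}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Summing Toeplitz operators with complex symbols]{Absolutely summing Toeplitz operators with complex symbols on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fock spaces; Absolutely summing operators; Toeplitz operators; Complex symbols}
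\subjclass[2020]{30H20, 47B10, 47B35}

\begin{abstract}
Let $F^p_\varphi$ be the Fock space on $\Cn$ whose weight satisfies $dd^c\varphi\simeq\omega_0$. Hu and Wang characterized the positive measures $\mu$ for which the Toeplitz operator $T_\mu$ is $r$-summing on $F^p_\varphi$. We drop the positivity assumption. We find all $1\le p,q,r<\infty$ for which the $r$-summing norm of $T_\mu:F^p_\varphi\to F^q_\varphi$, with $\mu$ complex, is equivalent to a function lattice norm of the two-point Berezin transform, and we compute that norm in each case. This characterizes all $r$-summing Toeplitz operators on $F^p_\varphi$ for $1\le p\le2$. For $p>2$ we obtain a necessary test and a sufficient test, both with optimal exponents, which coincide for positive measures. We also prove that for $p>2$ no integrability condition on a linear transform of the symbol is both necessary and sufficient, even for bounded real symbols.
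\end{abstract}
\maketitle

\section{Introduction}

This paper concerns $r$-summing Toeplitz operators on Fock spaces when the symbol is not assumed to be positive. We fix a real function $\varphi\in C^2(\Cn)$ such that $dd^c\varphi$ lies between two positive multiples of $\omega_0=dd^c|z|^2$. We write $dv$ for Lebesgue measure, $L^p=L^p(\Cn,dv)$, $B(z,R)$ for Euclidean balls, and $p'$ for the exponent conjugate to $p$. The Fock space $F^p_\varphi$ consists of the entire functions $f$ with $\|f\|_{F^p_\varphi}=\|fe^{-\varphi}\|_{L^p}<\infty$. Let $K$ be the reproducing kernel of $F^2_\varphi$ for the pairing $\langle f,g\rangle=\int f\bar ge^{-2\varphi}dv$, and let $k_w=K(\cdot,w)/\sqrt{K(w,w)}$.

A \emph{symbol} is a locally finite complex Borel measure $\mu$ on $\Cn$ such that
\begin{equation}\label{adm}
z\longmapsto\int_{\Cn}|K(z,\zeta)|e^{-\varphi(\zeta)}\,d|\mu|(\zeta)\quad\text{is locally bounded.}
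\end{equation}
This condition ensures that
\[
T_\mu f(z)=\int_{\Cn}K(z,\zeta)f(\zeta)e^{-2\varphi(\zeta)}\,d\mu(\zeta)
\]
is an entire function for every $f\in F^\infty_\varphi$, and hence for every $f\in F^p_\varphi$. The \emph{two-point Berezin transform} of $\mu$ is
\[
\wt\mu(z,w)=\int_{\Cn}k_w\overline{k_z}\,e^{-2\varphi}\,d\mu .
\]
Its diagonal $\wt\mu_0(z)=\wt\mu(z,z)$ is the usual Berezin transform. When $d\mu=f\,dv$ we write $T_f$ and $\wt f$.

\begin{definition}
Let $1\le r<\infty$ and let $T:X\to Y$ be a linear map between Banach spaces. We denote by $\pi_r(T)$ the least $C\in[0,\infty]$ such that
\[
\Big(\sum_l\|Tx_l\|^r\Big)^{1/r}\le C\sup_{\|x^*\|\le1}\Big(\sum_l|x^*(x_l)|^r\Big)^{1/r}
\]
for all finite families $(x_l)$ in $X$. The map is \emph{$r$-summing} if $\pi_r(T)<\infty$.
\end{definition}

We set $\pi_r(T_\mu:F^p_\varphi\to F^q_\varphi)=\infty$ if $T_\mu$ does not map $F^p_\varphi$ into $F^q_\varphi$.

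Summing operators go back to Grothendieck and Pietsch; see \cite{DJT95}. Summing Carleson embeddings have been described on Hardy spaces \cite{LR18}, Bergman spaces \cite{HJLL24} and weighted Fock spaces \cite{CHW26}. Fan, He, Wang and Zeng \cite{FHWZ} completed Garling's classification \cite{Ga74} of summing diagonal operators and applied it to Carleson embeddings and Hankel operators.

For positive Toeplitz operators on Fock spaces, boundedness and Schatten class membership are treated in \cite{IZ10,SV12,HL14}, and nuclearity in \cite{MLZ}. Hu and Wang \cite[Theorem 1.2]{HW25} proved that for $\mu\ge0$ and $1\le p,r<\infty$,
\begin{equation}\label{HW}
\pi_r(T_\mu:F^p_\varphi\to F^p_\varphi)\simeq\|\wt\mu_0\|_{L^\kappa},\qquad
\kappa=\begin{cases}2,&p\le2,\\ \max\{p',\min\{r,p\}\},&p>2.\end{cases}
\end{equation}
They also asked about $T_\mu:F^p_\varphi\to F^q_\varphi$. A positive symbol allows one to compare $T_\mu$ with a diagonal operator. A signed symbol does not, since cancellation may move the mass of $\wt\mu$ away from the diagonal. We determine exactly when the size of $\wt\mu$ still decides the question.

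Our criteria use four functionals of a kernel $G(z,w)$. The row and column norms are
\[
\Rn_{a,b}(G)=\big\|\,\|G(z,\cdot)\|_{L^b}\big\|_{L^a(dv(z))},\qquad
\Cc_{a,b}(G)=\big\|\,\|G(\cdot,w)\|_{L^b}\big\|_{L^a(dv(w))}.
\]
For $G=\wt\mu$ these are tests on reproducing kernels, because $\|\wt\mu(\cdot,w)\|_{L^b}\simeq\|T_\mu k_w\|_{F^b_\varphi}$ and $\|\wt\mu(z,\cdot)\|_{L^b}\simeq\|T_{\bar\mu}k_z\|_{F^b_\varphi}$. For $p\le2$ and $1/u=1/p-1/2$, put
\[
\Sn_{p,q}(G)=\sup_{\|h\|_{L^u}\le1}\Big\|\Big(\int|G(\cdot,w)h(w)|^2dv(w)\Big)^{1/2}\Big\|_{L^q}.
\]
Finally, for $1<s<2$ put
\[
\Hn_s(G)^s=\iint|G(z,w)|^s\Big(1+\log_+\frac{\|G\|_{L^s}^s\,|G(z,w)|^s}{\|G(z,\cdot)\|_{L^s}^s\|G(\cdot,w)\|_{L^s}^s}\Big)dv(z)\,dv(w),
\]
with $\Hn_s(G)=\infty$ if $G\notin L^s(\Cn\times\Cn)$.

A \emph{function lattice} is a quasi-Banach space $E$ of measurable functions on a $\sigma$-finite measure space in which $|G_1|\le|G_2|$ and $G_2\in E$ imply $G_1\in E$ and $\|G_1\|_E\le\|G_2\|_E$. Each of the four functionals is equivalent to the quasi-norm of such a space (Lemma \ref{lattice}).

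\begin{theorem}\label{main}
Let $1\le p,q,r<\infty$.

{\rm(1)} Suppose that $(p,q,r)$ occurs in the following table.
\[
\begin{array}{lll}
&\text{exponents}&\Nn\\ \hline
{\rm(a)}&p\le2,\quad q\le2,\quad r\ \text{arbitrary}\qquad&\Sn_{p,q}\\
{\rm(b)}&p=2<q\le r&\Rn_{q,2}\\
{\rm(c)}&p>2,\quad q<p',\quad r<p'&\Rn_{q,p'}\\
{\rm(d)}&p>2,\quad q=p',\quad r<p'&\Hn_{p'}\\
{\rm(e)}&p>2,\quad p'<q\le2,\quad r\le p'&\Cc_{p',q}\\
{\rm(f)}&p<2<q<r\le p'&\Cc_{p',q}\\
{\rm(g)}&q=r=p'&\Cc_{p',q}
\end{array}
\]
Then for every complex symbol $\mu$, the operator $T_\mu:F^p_\varphi\to F^q_\varphi$ is $r$-summing if and only if $\Nn(\wt\mu)<\infty$, and $\pi_r(T_\mu)\simeq\Nn(\wt\mu)$.

{\rm(2)} For every other triple, there is no function lattice $E$ on $\Cn\times\Cn$ such that $\pi_r(T_f:F^p_\varphi\to F^q_\varphi)\simeq\|\wt f\|_E$ for all bounded, compactly supported functions $f$.
\end{theorem}

On a single space $F^p_\varphi$, a criterion of this kind therefore exists exactly when $p\le2$. The next theorem shows what survives for $p>2$, and that using another transform of the symbol does not help. Recall that a Banach function lattice is \emph{$t$-concave} if $(\sum\|g_l\|^t)^{1/t}\le C\|(\sum|g_l|^t)^{1/t}\|$ for all finite families $(g_l)$. Every weighted mixed-norm Lebesgue space with exponents in $[1,t]$ has this property.

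\begin{theorem}\label{large}
Let $2<p<\infty$ and $1\le r<\infty$, and consider Toeplitz operators on $F^p_\varphi$.

{\rm(1)} For every complex symbol $\mu$,
\begin{align*}
\Cc_{p',p}(\wt\mu)&\lesssim\pi_r(T_\mu)\lesssim\Cc_{p',2}(\wt\mu)&&\text{if } r\le p',\\
\Cc_{r,p}(\wt\mu)&\lesssim\pi_r(T_\mu)\lesssim\Rn_{r,p'}(\wt\mu)&&\text{if } p'<r<p,\\
\Rn_{p,2}(\wt\mu)&\lesssim\pi_r(T_\mu)\lesssim\Rn_{p,p'}(\wt\mu)&&\text{if } r\ge p.
\end{align*}
The second exponent cannot be decreased in any of the lower bounds, and cannot be increased in any of the upper bounds.

{\rm(2)} Let $E$ be a Banach function lattice on $\Omega$ that is $t$-concave for some $t<\infty$. Let $\Lambda$ be any linear map from the real space $L^\infty(\Cn)$ to the measurable functions on $\Omega$ that is continuous for local convergence in measure. Then there is a bounded real function $f$ for which exactly one of the statements ``$T_f$ is $r$-summing'' and ``$\Lambda f\in E$'' is true.
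\end{theorem}

For $\mu\ge0$, Theorem \ref{main}(a) with $q=p$ and Theorem \ref{large}(1) reduce to \eqref{HW}; see Section 5. For $p>2$ and complex $\mu$ we do not give a single necessary and sufficient condition. Part (2) shows that none of the usual form exists.

The proofs pass through $r$-summing matrices, and several of the matrix estimates for Theorem \ref{main}(1) are classical or follow from classical methods. We use Maurey's change of density \cite{Ma74} and the stable variable technique of Schwartz and Kwapie\'n \cite{Kw70}. The logarithmic expression in $\Hn_s$ is due to Cambanis, Rosi\'nski and Woyczy\'nski \cite{CRW85}. The failure of unconditional structure in spaces of operators, and the use of row and column signs to detect it, come from Gordon and Lewis \cite{GL74}, Sch\"utt \cite{Sc78} and Pisier \cite{Pi78}. A domination theorem for summing operators on lattices of cotype $2$, together with its failure for higher cotype, is in \cite{PST12}. To our knowledge, the complete list of exponents and the results on Toeplitz operators with complex symbols are new.

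Section 2 collects the tools and shows that every matrix is approximated by Toeplitz operators. Theorems \ref{main} and \ref{large} are proved in Sections 3 and 4, and Section 5 contains some remarks. The constants in $\lesssim$ and $\simeq$ may depend on $n$, $\varphi$ and the exponents. They never depend on the symbol, or on the size or entries of a matrix. From now on $s=p'$.

\section{Preliminaries}

\subsection{Kernel estimates and reduction to matrices.}
Put $\Gamma(z,w)=\langle k_w,k_z\rangle$ and $\rho(z)=K(z,z)e^{-2\varphi(z)}$. The following facts are in \cite{SV12}; see also \cite{HL14}.

\begin{lemma}\label{SV}
{\rm(1)} We have $\rho\simeq1$. There are $\tau,\delta>0$ such that $|\Gamma(z,w)|\lesssim e^{-\tau|z-w|}$ everywhere, and $|\Gamma(z,w)|\gtrsim1$ for $|z-w|<\delta$.

{\rm(2)} For $1\le p\le q\le\infty$, the inclusion $F^p_\varphi\subset F^q_\varphi$ is bounded, and $f(z)=\langle f,K(\cdot,z)\rangle$ for $f\in F^p_\varphi$.

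{\rm(3)} For each $R>0$ there is $C_R$ such that every ball of radius $R$ carries a holomorphic function $g$ with $|\varphi-\operatorname{Re}g|\le C_R$.
\end{lemma}

A matrix $A=(A_{ij})$ is always finite and, unless stated otherwise, acts from $\ell^p$ to $\ell^q$. The four functionals are defined for matrices by using counting measure.

\begin{lemma}\label{lattice}
Each of the four functionals $\Nn$ is equivalent to the quasi-norm of a function lattice. Moreover $\Nn(G)\simeq\sup_Q\Nn(G\chi_{Q\times Q})$, where $Q$ runs over the cubes in $\Cn$.
\end{lemma}

\begin{proof}
Only $\Hn_s$ needs an argument. Let $\Psi(x,y)=x(1+\log_+(x/y))$. Let $\Hn^*(G)$ be the infimum of the $\lambda>0$ for which
\[
\iint\Psi\big(|G(z,w)/\lambda|^s,a(z)b(w)\big)\,dv(z)\,dv(w)\le1
\]
for some probability densities $a,b$. This is monotone in $|G|$, and averaging the densities shows that it is a quasi-norm.

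Let $m$ be the integral of $|G|^s$ and let $\alpha(z),\beta(w)$ be its marginals. The choice $a=\alpha/m$, $b=\beta/m$ gives $\Hn^*\le\Hn_s$. Conversely, suppose that $\lambda=1$ is admissible. Then $m\le1$ and
\[
\log_+\frac{m|G|^s}{\alpha\beta}\le\log_+\frac{|G|^s}{ab}+\log_+\frac a\alpha+\log_+\frac b\beta .
\]
Since $\int\alpha\log_+(a/\alpha)\le\int a=1$, and likewise for $\beta$, we get $\Hn_s(G)^s\le3$. Thus $\Hn^*\simeq\Hn_s$. If $|G_l|\uparrow|G|$, the marginals converge, and Fatou's lemma gives $\Hn_s(G)\le\liminf\Hn_s(G_l)$. Completeness and the last assertion follow.
\end{proof}

\begin{lemma}\label{transfer}
Let $\Nn$ be $\Rn_{q,s}$, $\Cc_{s,q}$, $\Sn_{p,q}$ (if $p\le2$) or $\Hn_s$ (if $q=s<2$). If $\pi_r(A)\lesssim\Nn(A)$ for all matrices, then $\pi_r(T_\mu:F^p_\varphi\to F^q_\varphi)\lesssim\Nn(\wt\mu)$ for all symbols. The same is true of the reverse inequality.
\end{lemma}

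\begin{proof}
Let $Uf(z)=f(z)/\sqrt{K(z,z)}$ and $Vg=\int g(w)k_w\,dv(w)$. By Lemma \ref{SV}, $U$ embeds $F^q_\varphi$ isomorphically in $L^q$, the map $V:L^p\to F^p_\varphi$ is bounded, and $V(\rho\,Uf)=f$. By \eqref{adm} and Fubini's theorem, $UT_\mu V$ is the integral operator $I_G$ with the continuous kernel $G=\wt\mu$, and its integrals converge absolutely. Hence $\pi_r(T_\mu)\simeq\pi_r(I_G:L^p\to L^q)$.

Divide a cube $Q$ into congruent dyadic subcubes of generation $l$, each of volume $\sigma$. Let $G_{Q,l}$ be obtained by averaging $G\chi_{Q\times Q}$ over products of subcubes. Averaging is a contraction on $L^p$ and on $L^q$, and $G_{Q,l}\to G$ uniformly on $Q\times Q$. Fatou's lemma and Lemma \ref{lattice} therefore give
\[
\pi_r(I_G)=\sup_Q\lim_l\pi_r(I_{G_{Q,l}}),\qquad \Nn(G)\simeq\sup_Q\limsup_l\Nn(G_{Q,l}).
\]
If $A$ is the matrix of values of $G_{Q,l}$, then $\pi_r(I_{G_{Q,l}})$ and $\Nn(G_{Q,l})$ equal $\sigma^{1/q+1/s}$ times $\pi_r(A)$ and $\Nn(A)$, respectively. For $\Sn_{p,q}$ this uses that $|h|^2$ can be averaged over the subcubes, because $u\ge2$.
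\end{proof}

\subsection{Absolutely summing operators.}
We use the following facts from \cite{DJT95}. The norm $\pi_r$ has the ideal property and decreases with $r$. For a probability measure, the inclusion $L^\infty\to L^r$ has $\pi_r=1$. By Grothendieck's theorem, $\pi_1(B)\lesssim\|B\|$ for all $B:\ell^1\to\ell^2$. For every random vector $X$ in the domain of $T$,
\begin{equation}\label{test}
(\E\|TX\|^r)^{1/r}\le\pi_r(T)\sup_{\|x^*\|\le1}(\E|x^*(X)|^r)^{1/r}.
\end{equation}

Testing on the unit vectors, and applying the definition to each row, we get
\begin{equation}\label{basic}
\pi_r(A)\ge\Cc_{s,q}(A)\quad(r\le s),\qquad\qquad\pi_q(A)\le\Rn_{q,s}(A).
\end{equation}
Normalizing the columns of $A$ gives a factorization
\begin{equation}\label{factor}
A=BD,\qquad\|D:\ell^p\to\ell^1\|=\Cc_{s,q}(A),\qquad\|B:\ell^1\to\ell^q\|\le1,
\end{equation}
with $D$ diagonal. Grothendieck's theorem then yields
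\begin{equation}\label{groth}
\pi_1(A:\ell^p\to\ell^2)\lesssim\Cc_{s,2}(A).
\end{equation}
In particular,
\begin{equation}\label{ident}
\pi_t(\id:\ell^p_N\to\ell^t_N)\le N^{1/t},\qquad\pi_1(\id:\ell^p_N\to\ell^2_N)\lesssim N^{1/s}.
\end{equation}

\subsection{Random variables.}
The letter $\varepsilon$ with an index denotes independent random signs. Besides Khintchine's inequality we need Rosenthal's inequality \cite{Ro70}: for $t\ge1$ and independent $Y_j\ge0$,
\begin{equation}\label{ros}
\E\Big(\sum Y_j\Big)^t\lesssim\sum\E Y_j^t+\Big(\sum\E Y_j\Big)^t.
\end{equation}

For $1<t\le2$, let $\theta^{(t)}=(\theta_j^{(t)})$ be independent standard symmetric $t$-stable variables; see \cite[Chapter 5]{LT91}. Then
\begin{equation}\label{stable}
\Big\|\sum c_j\theta^{(t)}_j\Big\|_{L^b}\simeq\|c\|_t\qquad(1\le b<t).
\end{equation}
For $t<2$ their density is comparable to $(1+|x|)^{-1-t}$.

For $1<t<2$ and $L\in\mathbb N$, let $\xi^{t,L}$ be the symmetric variable with $\PP(|\xi^{t,L}|=2^{l/t})=2^{-l}$ for $1\le l\le L$, and $\xi^{t,L}=0$ otherwise. Its modulus is stochastically dominated by $C(1+|\theta_1^{(t)}|)$. By Khintchine's inequality and \eqref{stable}, independent copies $\xi_j$ satisfy, uniformly in $L$,
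\begin{equation}\label{xi}
\Big\|\sum c_j\xi_j\Big\|_{L^b}\lesssim\|c\|_t\quad(1\le b<t),\qquad\text{while}\quad\E|\xi_j|^t=L.
\end{equation}

\subsection{Matrices as Toeplitz operators.}
For an operator $T$ put $\wt T(z,w)=\langle Tk_w,k_z\rangle$. The rank one operator $\langle\cdot,k_\xi\rangle k_\zeta$ has the transform $G_{\zeta,\xi}(z,w)=\Gamma(z,\zeta)\Gamma(\xi,w)$. For bounded, compactly supported $f$ we have $\wt f=\int f(\zeta)\rho(\zeta)G_{\zeta,\zeta}\,dv(\zeta)$.

If $T$ is a finite linear combination of such rank one operators and such $T_f$, the reproducing formula gives
\[
T=\iint\wt T(\zeta,\xi)\,\langle\cdot,k_\xi\rangle k_\zeta\,\rho(\zeta)\rho(\xi)\,dv(\zeta)\,dv(\xi).
\]
By Minkowski's inequality, for all exponents,
\begin{equation}\label{L1}
\pi_r(T)+\Rn_{a,b}(\wt T)+\Cc_{a,b}(\wt T)\lesssim\|\wt T\|_{L^1(\Cn\times\Cn)}.
\end{equation}

Let $A$ be a square matrix; a rectangular one is padded with zeros. Given points $z_i$ at mutual distance at least $2R$, set
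\[
M_A=\sum_{i,j}A_{ij}\langle\cdot,k_{z_j}\rangle k_{z_i},\qquad
G_A=\sum_{i,j}A_{ij}G_{z_i,z_j}\chi_{B(z_i,R)\times B(z_j,R)}.
\]

\begin{lemma}\label{model}
{\rm(1)} There is $R_0$ such that $\pi_r(M_A:F^p_\varphi\to F^q_\varphi)\simeq\pi_r(A)$ whenever $R\ge R_0$.

{\rm(2)} Let $E$ be a function lattice in which the indicators of the sets $B(\zeta,\delta)\times B(\xi,\delta)$ have bounded quasi-norms. Then for fixed $A$, $\|\wt{M_A}-G_A\|_E\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $Sc=\sum c_ik_{z_i}$ and $S^*f=(\langle f,k_{z_i}\rangle)_i$. By Lemma \ref{SV} and Schur's test, $S:\ell^t\to F^t_\varphi$ and $S^*:F^t_\varphi\to\ell^t$ are uniformly bounded for $R\ge1$. For large $R$, the matrix $S^*S=(\Gamma(z_i,z_j))$ is within $1/2$ of the identity on every $\ell^t$. Now (1) follows from $M_A=SAS^*$ and $A=(S^*S)^{-1}S^*M_AS(S^*S)^{-1}$.

By the Aoki--Rolewicz theorem, $\|\sum F_l\|_E^\gamma\lesssim\sum\|F_l\|_E^\gamma$ for some $\gamma>0$. Cover the complement of $B(z_i,R)\times B(z_j,R)$ by products of $\delta$-balls with bounded overlap. Then (2) follows from the exponential decay of $G_{z_i,z_j}$.
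\end{proof}

The next lemma is a uniform, local version of the density theorem of Berger and Coburn \cite{BC94}. For the Gaussian weight, density in the nuclear norm is proved in \cite{MLZ}.

\begin{lemma}\label{approx}
For all $D,\epsilon>0$ there is $C_0$ with the following property. If $|\zeta-\xi|\le D$, there is a function $f$ supported in $B(\zeta,1)$ with $\|f\|_\infty\le C_0$ and $\|\wt f-G_{\zeta,\xi}\|_{L^1}\le\epsilon$.
\end{lemma}

\begin{proof}
Suppose that $C_0=l$ fails at $(\zeta_l,\xi_l)$ for every $l\in\mathbb N$. By the Hahn--Banach theorem there are $h_l$ in the unit ball of $L^\infty(\Cn\times\Cn)$ such that the uniformly bounded functions $S_l(\zeta,\xi)=\iint G_{\zeta,\xi}h_l$ satisfy
\begin{equation}\label{HB}
|S_l(\zeta_l,\xi_l)|\ge\epsilon+l\int_{B(\zeta_l,1)}|S_l(\zeta,\zeta)|\rho(\zeta)\,dv(\zeta).
\end{equation}
Take $g_l$ from Lemma \ref{SV}(3) on $B(\zeta_l,D+2)$. For $x,y\in B(0,D+2)$, $\zeta=\zeta_l+x$ and $\xi=\zeta_l+y$, put
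\[
F_l(x,y)=S_l(\zeta,\xi)\sqrt{K(\zeta,\zeta)K(\xi,\xi)}\;e^{-\overline{g_l(\zeta)}-g_l(\xi)}.
\]
These functions are antiholomorphic in $x$ and holomorphic in $y$. Also $|F_l(x,y)|$ is comparable to $|S_l(\zeta,\xi)|$, uniformly in $l$. A subsequence therefore converges locally uniformly to some $F$. By \eqref{HB}, $F(x,x)=0$ for $|x|<1$, so $F\equiv0$. But \eqref{HB} also keeps $|F_l(0,\xi_l-\zeta_l)|$ bounded below, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{transfer}, it suffices to prove part (1) for matrices. We do this in Cases 1--3. Case 4 proves part (2).

\subsection{Case 1: lines (a) and (b).}
Let $p\le2$ and $\|h\|_u\le1$. Apply \eqref{test} to $X=(h_j\varepsilon_j)_j$. Since $1/u+1/s=1/2$, we have $\|\sum g_jX_j\|_{L^r}\lesssim\|gh\|_2\le\|g\|_s$. On the other hand,
\[
\E\|AX\|_q\ge\big\|(\E|(AX)_i|)_i\big\|_q\gtrsim\Big\|\Big(\big(\textstyle\sum_j|A_{ij}h_j|^2\big)^{1/2}\Big)_i\Big\|_q .
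\]
Thus $\pi_r(A)\gtrsim\Sn_{p,q}(A)$. Since $\Sn_{2,q}=\Rn_{q,2}$, this and \eqref{basic} prove (b).

Now let $q\le2$ and $1/t=1/q-1/2$. Consider
\[
\Phi(\alpha,\eta)=\sum_{i,j}|A_{ij}|^2\frac{\alpha_j}{\eta_i},\qquad\alpha\ge0,\ \|\alpha\|_{u/2}\le1,\qquad\eta>0,\ \|\eta\|_{t/2}\le1.
\]
Both sets are convex and the first is compact. The function $\Phi$ is linear in $\alpha$ and convex in $\eta$. The equality case of H\"older's inequality gives
\[
\sup_\alpha\inf_\eta\Phi=\Sn_{p,q}(A)^2,\qquad\sup_\alpha\Phi(\alpha,\eta)=\Cc_{s,2}(\Delta^{-1}A)^2,
\]
where $\Delta=\operatorname{diag}(\sqrt{\eta_i})$. By the minimax theorem \cite{Si58}, there is $\eta$ with $\Cc_{s,2}(\Delta^{-1}A)\le2\Sn_{p,q}(A)$. Since $\|\Delta:\ell^2\to\ell^q\|\le1$, estimate \eqref{groth} gives $\pi_r(A)\le\pi_1(A)\lesssim\Sn_{p,q}(A)$. This proves (a).

\subsection{Case 2: lines (c), (d) and (e).}
Here $1<s<2$ and $q\le2$. By \eqref{test} and \eqref{stable},
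\begin{equation}\label{st-low}
\pi_r(A)\gtrsim\E\|A\theta^{(s)}\|_q\qquad(r<s).
\end{equation}
If $q>1$, then $\|Ax\|_q\simeq\E|\sum_jx_j(A^{T}\theta^{(q)})_j|$ by \eqref{stable}. Summing over a family of vectors $x$, we obtain
\begin{equation}\label{st-up}
\pi_1(A)\lesssim\E\|A^{T}\theta^{(q)}\|_s\simeq\E\Big|\sum_{i,j}A_{ij}\theta^{(q)}_i\theta^{(s)}_j\Big|\simeq\E\|A\theta^{(s)}\|_q,
\end{equation}
where the two stable sequences are independent.

If $q<s$, then $\E\|A\theta^{(s)}\|_q$ lies between the $\ell^q$ norms of $(\|(A\theta^{(s)})_i\|_{L^1})_i$ and $(\|(A\theta^{(s)})_i\|_{L^q})_i$. Both are comparable to $\Rn_{q,s}(A)$. This proves (c); for $q=1$ the upper bound is \eqref{basic}.

If $q>s$, then $\E\|A^T\theta^{(q)}\|_s\le(\E\|A^T\theta^{(q)}\|_s^s)^{1/s}\simeq\Cc_{s,q}(A)$. Together with \eqref{st-up} and \eqref{basic}, this proves (e).

Line (d) follows from \eqref{st-low}, \eqref{st-up} and the next lemma. It is a quantitative form of the theorem in \cite{CRW85}, and we include a proof.

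\begin{lemma}
For $1<s<2$ we have $\E\|A\theta^{(s)}\|_s\simeq\Hn_s(A)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta^{(s)}$. Discard zero rows and columns, and assume $\sum|A_{ij}|^s=1$. Let $\alpha_i=\sum_j|A_{ij}|^s$, $\beta_j=\sum_i|A_{ij}|^s$ and $y_j=\beta_j^{-1/s}\ge1$. For $x\ge1$ the density of $\theta_j$ gives
\begin{gather*}
\PP(|\theta_j|>x)\simeq x^{-s},\qquad\E|\theta_j|\chi_{|\theta_j|>x}\simeq x^{1-s},\\
\E\theta_j^2\chi_{|\theta_j|\le x}\lesssim x^{2-s},\qquad\E|\theta_j|^s\chi_{x<|\theta_j|\le y}\simeq\log_+\frac yx .
\end{gather*}
We also use the following observation. Suppose that $Y_j$ are independent, $\sum\PP(Y_j\ne0)\lesssim1$ and $\PP(Y_j\neq0)\le\PP(|\theta_1|>1)$. Restricting to the events where only one term is nonzero gives
\begin{equation}\label{rare}
\E\Big\|\sum Y_j\Big\|^b\gtrsim\sum\E\|Y_j\|^b\qquad(b\ge1).
\end{equation}

Write $A\theta=S'+S''$, where $S'=\sum_j\theta_j\chi_{|\theta_j|\le y_j}Ae_j$. The vectors $S'+S''$ and $S'-S''$ have the same law, so $\E\|A\theta\|_s\simeq\E\|S'\|_s+\E\|S''\|_s$. By \eqref{rare} and the triangle inequality,
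\[
\E\|S''\|_s\simeq\sum_j\beta_j^{1/s}y_j^{1-s}=1.
\]
By the Efron--Stein inequality, $\operatorname{Var}\|S'\|_s\lesssim\sum_j\beta_j^{2/s}y_j^{2-s}=1$. Hence
\[
(\E\|A\theta\|_s)^s\simeq1+\sum_i\E|S_i'|^s .
\]

Split each term of $S'_i$ according to whether $|\theta_j|\le x_{ij}$, where $x_{ij}=\alpha_i^{1/s}/|A_{ij}|\ge1$. The sum of the small parts has second moment $\lesssim\sum_j|A_{ij}|^2x_{ij}^{2-s}=\alpha_i^{2/s}$, so its $s$th moment is $\lesssim\alpha_i$. The large parts satisfy \eqref{rare}, because $\sum_jx_{ij}^{-s}=1$. They also satisfy the reverse inequality with $b=s$, because they are symmetric and $s\le2$. The $s$th moment of their sum is therefore comparable to
\[
\sum_j|A_{ij}|^s\log_+\frac{y_j}{x_{ij}}=\frac1s\sum_j|A_{ij}|^s\log_+\frac{|A_{ij}|^s}{\alpha_i\beta_j}.
\]
Summing over $i$ and using $\sum\alpha_i=1$ completes the proof.
\end{proof}

\subsection{Case 3: lines (f) and (g).}
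Line (g) and the lower bound in (f) are contained in \eqref{basic}. By \eqref{factor}, it remains to show that $\pi_r(B)\lesssim\|B\|$ for $B:\ell^1\to\ell^q$ when $2<q<r$.

Since $r'<q'<2$, the map $Zf=(\E f\theta_i^{(q')})_i$ is bounded from $L^r(\PP)$ to $\ell^q$ by \eqref{stable}. By \eqref{stable} with $b=1$ and the Hahn--Banach theorem, each $y\in\ell^q$ equals $Zf$ for some $f$ with $\|f\|_\infty\lesssim\|y\|_q$. Lifting the columns of $B$ in this way, we factor $B$ as
\[
\ell^1\longrightarrow L^\infty(\PP)\longrightarrow L^r(\PP)\stackrel{Z}{\longrightarrow}\ell^q .
\]
The middle map has $\pi_r=1$, and (f) follows.

\subsection{Case 4: the remaining triples.}
Call $(p,q,r)$ \emph{solid} if $\pi_r(A')\lesssim\pi_r(A)$ whenever $|A'_{ij}|=|A_{ij}|$ for all $i,j$.

Suppose that a lattice $E$ as in part (2) exists. Let $T$ be a finite linear combination of the operators $\langle\cdot,k_\xi\rangle k_\zeta$. By Lemma \ref{approx} and \eqref{L1}, there are bounded, compactly supported $f_l$ with $\wt{f_l}\to\wt T$ in $L^1$ and $\pi_r(T_{f_l}-T)\to0$. Then $(\wt{f_l})$ is a Cauchy sequence in $E$. Its limit must be $\wt T$, so $\|\wt T\|_E\simeq\pi_r(T)$.

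In particular $\|G_{\zeta,\xi}\|_E\simeq1$. By Lemma \ref{SV}(1), the hypothesis of Lemma \ref{model}(2) holds. Hence $\pi_r(A)\simeq\|G_A\|_E$ for all large $R$. As $|G_A|$ depends only on the numbers $|A_{ij}|$, the triple is solid.

A triple that is missing from the table satisfies at least one of the conditions
\begin{gather*}
{\rm(I)}\ \ s<2,\ r>s;\qquad{\rm(II)}\ \ q>2,\ r<q;\qquad{\rm(III)}\ \ q<r=s<2;\\
{\rm(IV)}\ \ 2<q=r<s;\qquad{\rm(V)}\ \ 2<s<r,\ \ 2<q\le r.
\end{gather*}
We show that none of these triples is solid. For an $M\times N$ matrix $A$ define
\begin{align*}
A^{\row}&:\ell^p_N\to\ell^q_M(\ell^2_N),&A^{\row}x&=\big((A_{ij}x_j)_j\big)_i,\\
A^{\col}&:\ell^p_N(\ell^2_M)\to\ell^q_M,&A^{\col}x&=\Big(\sum_jA_{ij}x_j(i)\Big)_i.
\end{align*}

\begin{lemma}\label{rowcol}
If $(p,q,r)$ is solid, then $\pi_r(A^{\col})\lesssim\pi_r(A)\simeq\pi_r(A^{\row})$.
\end{lemma}

\begin{proof}
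The maps $x\mapsto(\sum_jA_{ij}\varepsilon_jx_j)_i$ and $x\mapsto Ax$ into $L^q(\{\pm1\}^N;\ell^q_M)$ have matrices with equal moduli. The norms of the images of $x$ are comparable to $\|A^{\row}x\|$ and $\|Ax\|$, respectively. This gives the equivalence.

Likewise, the maps $f\mapsto(\sum_jA_{ij}\E\varepsilon_if_j)_i$ and $f\mapsto A\,\E f$ on $L^p(\{\pm1\}^M;\ell^p_N)$ have matrices with equal moduli. The second has $r$-summing norm at most $\pi_r(A)$. The first, composed with the bounded map $x\mapsto(\sum_ix_j(i)\varepsilon_i)_j$, is $A^{\col}$.
\end{proof}

Below, rows or columns are sometimes indexed by a finite probability space $\Omega$. The point masses are then absorbed into the matrix. The inner $\ell^2$ norms always refer to counting measure. Each of the five examples contradicts Lemma \ref{rowcol}.

\smallskip\noindent\textbf{(I)} Let $A$ be one row of $N$ ones, so $\pi_r(A)=N^{1/s}$. Then $A^{\row}=\id:\ell^p_N\to\ell^2_N$. By \eqref{ident}, $\pi_r(A^{\row})\le N^{1/t}$ with $t=\min\{r,2\}>s$.

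\smallskip\noindent\textbf{(II)} Let $A$ be one column of $M$ ones, so $\pi_r(A)=M^{1/q}$. Then $A^{\col}=\id:\ell^2_M\to\ell^q_M$. Testing on the unit vectors gives $\pi_r(A^{\col})\ge M^{1/t}$ with $t=\max\{r,2\}<q$.

\smallskip\noindent\textbf{(III)} Let $N=\lceil2^{L+1}/L\rceil$, and let $\xi_1,\dots,\xi_N$ be independent copies of $\xi^{s,L}$ on $\Omega$. Define $A:\ell^p_N\to L^q(\Omega)$ by $Ax=\sum x_j\xi_j$. By \eqref{xi} and \eqref{ident}, $\pi_s(A)\lesssim N^{1/s}$.

On another probability space take independent copies $\eta_j$ of $\xi^{s,L}$ and, independently of them, signs $(\varepsilon_\omega)_{\omega\in\Omega}$. Let $b_j(\omega)=1$ if $|\xi_j(\omega)\eta_j|=2^{(L+1)/s}$, and $b_j(\omega)=0$ otherwise. We test $A^{\col}$ on
\[
X_j(\omega)=\varepsilon_\omega\eta_jb_j(\omega).
\]
On the product space the $b_j$ are independent, and each equals $1$ with probability $L2^{-L-1}$. So exactly one of them is nonzero with probability $\gtrsim1$. It follows that
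\[
\E\|A^{\col}X\|_{L^q(\Omega)}\gtrsim2^{(L+1)/s}\simeq(NL)^{1/s}.
\]

Now let $\sum_j\|g_j\|_2^s\le1$. For fixed $j$, the sets $\Omega_{j,l}=\{|\xi_j|=2^{(L+1-l)/s}\}$, $1\le l\le L$, are disjoint. We average first over the signs of the $\eta_j$, and then over their moduli and the $\varepsilon_\omega$. Since $s\le2$, this gives
\[
\E\Big|\sum_{j,\omega}X_j(\omega)g_j(\omega)\Big|^s\le\sum_j\sum_{l=1}^L\|g_j\chi_{\Omega_{j,l}}\|_2^s\le L^{1-s/2}.
\]
By \eqref{test}, $\pi_s(A^{\col})\gtrsim N^{1/s}L^{1/2}$. Now let $L\to\infty$.

\smallskip\noindent\textbf{(IV)} For any matrix $A$, the triangle inequality in $\ell^{q/2}$ gives $\|A^{\row}x\|^2\le\sum_j\|Ae_j\|_q^2|x_j|^2$. By \eqref{groth},
\[
\pi_q(A^{\row})\lesssim\Cc_{s,q}(A).
\]

Let $\xi_1,\dots,\xi_M$ be independent copies of $\xi^{q',L}$ on $\Omega$, and put $\sigma=(\sum|\xi_i|^{q'})^{1/q'}$. Choose functions $a_i$ on $\Omega$ with $\sum|a_i|^q\le1$ and $\sum a_i\xi_i=\sigma$. Define $A:L^p(\Omega)\to\ell^q_M$ by $Af=(\E a_if)_i$. Then $\Cc_{s,q}(A)\le1$.

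Since $p<q'<2$, estimate \eqref{xi} and duality show that $\sum_i|\E\xi_ig|^q\lesssim1$ whenever $\|g\|_{L^s(\Omega)}\le1$. Therefore
\[
\E\sigma=\sum_i(A\xi_i)_i\le M^{1/q'}\Big(\sum_i\|A\xi_i\|_q^q\Big)^{1/q}\lesssim M^{1/q'}\pi_q(A).
\]
By the law of large numbers, $M^{-1/q'}\E\sigma\to L^{1/q'}$ as $M\to\infty$. So $\pi_q(A)$ can be arbitrarily large while $\pi_q(A^{\row})\lesssim1$.

\smallskip\noindent\textbf{(V)} We combine H\"older's and Rosenthal's inequalities, as is done for diagonal operators in \cite{FHWZ}. Write $1/q=\vartheta/2+(1-\vartheta)/r$ with $0\le\vartheta<1$. Split $N=m^2$ indices into $m$ blocks of size $m$. Let $\Omega$ be the family of sets $\omega$ containing exactly one index from each block, with the uniform probability. Define $A:\ell^p_N\to L^q(\Omega)$ by $Ax(\omega)=\sum_{j\in\omega}x_j$. Put
\[
U=m^{2/s-1/2},\qquad V=m^{1/s},\qquad\text{so that }U/V\to0\text{ as }m\to\infty.
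\]

By \eqref{ros}, $\|A^{\row}x\|\lesssim m^{-1/q}\|x\|_q+m^{-1/2}\|x\|_2$. Using $\|x\|_q\le\|x\|_2^\vartheta\|x\|_r^{1-\vartheta}$, H\"older's inequality and \eqref{ident}, we get
\begin{equation}\label{V-up}
\pi_r(A^{\row})\lesssim U^\vartheta m^{(1-\vartheta)/r}+U=o(U^\vartheta V^{1-\vartheta}).
\end{equation}
The last step uses $s<r$.

Define $\beta\in(0,1]$ by $\beta^{1/2-1/r}=U/V$. Let $(\eta_\omega)$ be independent, with $\PP(\eta_\omega=\pm1)=\beta/2$ and $\eta_\omega=0$ otherwise. We test $A^{\col}$ on $X_j(\omega)=\eta_\omega\chi_\omega(j)$. Then $A^{\col}X(\omega)=m\eta_\omega$, and since $r\ge q$,
\[
(\E\|A^{\col}X\|^r)^{1/r}\ge m\beta^{1/q}.
\]
Let $\sum_j\|g_j\|_2^s\le1$ and $c_\omega=\sum_{j\in\omega}g_j(\omega)$. Since $2<s<r$, H\"older's inequality gives
\[
\|c\|_2\le m^{1/2}N^{1/2-1/s}=\frac mU,\qquad\|c\|_r\le\|c\|_s\le m^{1-1/s}=\frac mV .
\]
By Khintchine's inequality and \eqref{ros},
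\[
\Big\|\sum_\omega\eta_\omega c_\omega\Big\|_{L^r}\lesssim\beta^{1/2}\frac mU+\beta^{1/r}\frac mV=\frac{2m\beta^{1/q}}{U^\vartheta V^{1-\vartheta}}.
\]
So \eqref{test} gives $\pi_r(A^{\col})\gtrsim U^\vartheta V^{1-\vartheta}$. In view of \eqref{V-up}, the triple is not solid. This completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{large}}

In this section $q=p>2$, and $\kappa$ is as in \eqref{HW}.

\subsection{The kernel tests.}
We use the inclusions between Fock spaces, and \eqref{basic} transferred by Lemma \ref{transfer}. To shorten the formulas, write $\pi_r(a,b)=\pi_r(T_\mu:F^a_\varphi\to F^b_\varphi)$. If $r\le s$, then line (e) of Theorem \ref{main} gives
\[
\Cc_{s,p}(\wt\mu)\lesssim\pi_r(p,p)\lesssim\pi_r(p,2)\simeq\Cc_{s,2}(\wt\mu).
\]
If $s<r<p$, then $r'<p$, so
\[
\Cc_{r,p}(\wt\mu)\lesssim\pi_r(r',p)\lesssim\pi_r(p,p)\lesssim\pi_r(p,r)\lesssim\Rn_{r,s}(\wt\mu).
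\]
If $r\ge p$, then line (b) gives
\[
\Rn_{p,2}(\wt\mu)\simeq\pi_r(2,p)\lesssim\pi_r(p,p)\le\pi_p(p,p)\lesssim\Rn_{p,s}(\wt\mu).
\]

We turn to optimality. For $R\ge\delta$, the row and column norms of $G_A$ are comparable to those of $A$. By Lemmas \ref{model} and \ref{approx} and by \eqref{L1}, an improved inequality for Toeplitz operators would therefore hold for all matrices.

A single column of ones shows that $\Cc_{\kappa,b}\lesssim\pi_r$ forces $b\ge p$. A single row of ones shows that $\pi_r\lesssim\Rn_{\kappa,b}$ forces $b\le s$.

For the other two bounds, let $W$ be the $2^m\times m$ matrix whose rows are all the sign vectors. By Khintchine's inequality, $\|W:\ell^2\to\ell^p\|\simeq2^{m/p}$. Use \eqref{ident} for $W$, and test $W^T$ on the columns of $W$. This gives
\begin{equation}\label{W}
\pi_2(W)\lesssim2^{m/p}m^{1/2},\qquad\pi_t(W^T)\gtrsim2^{m/s}m^{1/t}\quad(t\ge2).
\end{equation}
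Since $\Rn_{p,b}(W)=2^{m/p}m^{1/b}$ and $\Cc_{s,b}(W^T)=2^{m/s}m^{1/b}$, the exponent $2$ is optimal in both places.

\subsection{Bounded real symbols.}
Suppose that the two statements in part (2) hold for the same real $f\in L^\infty$. The space of these $f$ is complete for each of the two norms below, and both norms dominate $\|f\|_\infty$. The closed graph theorem gives
\begin{equation}\label{cg}
\|f\|_\infty+\pi_r(T_f)\simeq\|f\|_\infty+\|\Lambda f\|_E
\end{equation}
on that space. Constants may now also depend on $\Lambda$ and $E$. We shall repeat a matrix so many times that the term $\|f\|_\infty$ becomes negligible.

For a matrix $A$, let $I_L\otimes A$ be the direct sum of $L$ copies of $A$, and put
\[
\nu_L(A)=L^{-1/\kappa}\pi_r(I_L\otimes A).
\]
By \cite{Ga74}, $\pi_r(I_L)\simeq L^{1/\kappa}$. Hence $\nu_L(A)\gtrsim1$ if $A$ has entries $\pm1$, and $\nu_L(A)\simeq\|A\|$ if $A$ has rank one. Moreover,
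\begin{equation}\label{nu}
\nu_L(A)\ge\pi_\kappa(A)\quad(r<p),\qquad\qquad\nu_L(A)\le\pi_p(A)\quad(r\ge p).
\end{equation}
For the first inequality, test $\pi_\kappa\le\pi_r$ on $L$ disjoint copies of a family of vectors. This does not increase the supremum in the definition of $\pi_\kappa$, because $\kappa\ge s$. For the second, use $\pi_r\le\pi_p$ and add the $p$th powers over the $L$ blocks.

\smallskip\noindent\emph{Claim.} For every $M\times N$ matrix $A$ with entries $\pm1$ and all sufficiently large $L$,
\begin{equation}\label{claim}
\nu_L(A)+\nu_L(A^T)\simeq M^{1/p}N^{1/s}+N^{1/p}M^{1/s}.
\end{equation}

Fix points $\zeta_1,\dots,\zeta_M,\xi_1,\dots,\xi_N$ at mutual distance at least $2R_0$, and a small $\epsilon>0$. Let $c_1,\dots,c_L\in\Cn$ be far apart. Lemma \ref{approx} provides functions $f^l_{ij}$, supported in $B(\zeta_i+c_l,1)$, whose transforms are within $\epsilon/(2MN)$ of $G_{\zeta_i+c_l,\xi_j+c_l}$ in $L^1$. Put
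\[
g_{ij}=\sum_{l=1}^L2\operatorname{Re}f^l_{ij},\qquad f_A=\sum_{i,j}A_{ij}g_{ij}.
\]
Then $\|f_A\|_\infty\le C_1$, where $C_1$ does not depend on $L$ or on the $c_l$.

Let $T$ be the operator of Lemma \ref{model} associated with the translated points and the matrix
\[
I_L\otimes\begin{pmatrix}0&A\\A^T&0\end{pmatrix}.
\]
Since $T_{\bar f}=T_f^*$, we have $\wt{f_A}-\wt T=\sum_le_l$. Here $e_l$ is the error in the $l$th block, and
\[
\|e_l\|_{L^1}\le\epsilon,\qquad|e_l(z,w)|\le C_2e^{-\tau|z-c_l|-\tau|w-c_l|},
\]
with $C_2$ independent of $L$ and the $c_l$.

By \eqref{L1}, each row or column norm of $e_l$ is $\lesssim\epsilon$. Choose $R$ so large that the part of $e_l$ outside $B(c_l,R)\times B(c_l,R)$ has these norms at most $\epsilon/L$. Then choose the $c_l$ so that the balls $B(c_l,R)$ are disjoint. The norms $\Rn_{\kappa,s}$ and $\Cc_{\kappa,2}$ of $\sum e_l$ are now $\lesssim\epsilon L^{1/\kappa}$. By Lemma \ref{approx} and \eqref{L1}, the upper bounds of part (1) apply to $T_{f_A}-T$. Hence
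\[
\pi_r(T_{f_A}-T)\lesssim\epsilon L^{1/\kappa}.
\]

Take $\epsilon$ small, and then $L$ large. Lemma \ref{model}(1) and \eqref{cg} give
\begin{equation}\label{sim}
\|\Lambda f_A\|_E\simeq\pi_r(T_{f_A})\simeq L^{1/\kappa}\big(\nu_L(A)+\nu_L(A^T)\big),
\end{equation}
simultaneously for all sign matrices $A$ of the given size.

The right side of \eqref{sim} is unchanged when $A_{ij}$ is replaced by $\varepsilon_i\varepsilon'_jA_{ij}$, where $\varepsilon,\varepsilon'$ are independent sequences of signs. Put $Y=\sum\varepsilon_i\varepsilon_j'A_{ij}\Lambda g_{ij}$. By the triangle inequality and $t$-concavity,
\[
\big\|\E|Y|\big\|_E\le\E\|Y\|_E\lesssim\big\|(\E|Y|^t)^{1/t}\big\|_E .
\]
By Khintchine's inequality for double sums, both ends are comparable to $\|(\sum|\Lambda g_{ij}|^2)^{1/2}\|_E$, which does not depend on $A$. We may therefore replace $A$ by the matrix of ones on the right of \eqref{sim}. That matrix has rank one and norm $M^{1/p}N^{1/s}$, so the claim follows.

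\smallskip
If $r<p$, apply \eqref{claim} to $A=W^T$. By \eqref{nu} and \eqref{W},
\[
2^{m/s}m^{1/\max\{\kappa,2\}}\lesssim2^{m/s}m^{1/p}+2^{m/p}m^{1/s}.
\]
This fails for large $m$, since $\max\{\kappa,2\}<p$ and $s<p$.

If $r\ge p$, let $A$ be obtained from $W$ by repeating each column $b$ times. Then $\pi_p(A)\le b^{1/s}\pi_2(W)$ and $\pi_p(A^T)\le\Rn_{p,s}(A^T)$. So \eqref{claim}, \eqref{nu} and \eqref{W} give
\[
2^{m/p}(mb)^{1/s}\lesssim b^{1/s}2^{m/p}m^{1/2}+(mb)^{1/p}2^{m/s}.
\]
Letting $b\to\infty$ we get $m^{1/s}\lesssim m^{1/2}$, which also fails for large $m$. This proves Theorem \ref{large}.\qed

\section{Further Remarks}

We first check that our criteria contain \eqref{HW}. Let $\mu\ge0$ and $m(z)=\int e^{-\tau|z-\zeta|/2}d\mu(\zeta)$. Lemma \ref{SV}(1) gives
\[
|\wt\mu(z,w)|=|\wt\mu(w,z)|\lesssim e^{-\tau|z-w|/2}m(z),\qquad\mu(B(z,\delta))\lesssim\wt\mu_0(z)\lesssim m(z).
\]
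Let $(Q_j)$ be a tiling of $\Cn$ by unit cubes. By Young's inequality, $\|m\|_{L^a}$, $\|\wt\mu_0\|_{L^a}$ and $\|(\mu(Q_j))\|_{\ell^a}$ are all comparable. Lemma \ref{SV}(3) gives the sub-mean value inequality
\[
\wt\mu_0(z)^b\lesssim\int_{B(z,1)}|\wt\mu(z,w)|^b\,dv(w).
\]
Consequently
\[
\Rn_{a,b}(\wt\mu)=\Cc_{a,b}(\wt\mu)\simeq\|\wt\mu_0\|_{L^a}\qquad(1\le a,b<\infty),
\]
and both sides of each line of Theorem \ref{large}(1) become $\|\wt\mu_0\|_{L^\kappa}$.

For $p\le2$, the inequalities of H\"older and Young give $\Sn_{p,p}(\wt\mu)\lesssim\|m\|_{L^2}$. For the converse, take $h=\sum c_j\chi_{Q_j^*}$, where $c_j\ge0$ and $Q_j^*$ is the $1$-neighbourhood of $Q_j$. Then
\[
\Sn_{p,p}(\wt\mu)\gtrsim\sup_{\|c\|_u\le1}\|(c_j\mu(Q_j))\|_{\ell^p}=\|(\mu(Q_j))\|_{\ell^2}.
\]
Thus $\Sn_{p,p}(\wt\mu)\simeq\|\wt\mu_0\|_{L^2}$.

For complex symbols and $p<2$, the functional $\Sn_{p,p}$ cannot be replaced by a single Lebesgue norm $\|\Lambda f\|_{L^t}$ with $\Lambda$ linear and $1\le t<\infty$. To see this, apply Lemmas \ref{model} and \ref{approx} to matrices with one column or one row. They show that the Toeplitz operators with bounded, compactly supported symbols, normed by $\pi_r$, contain $\ell^p_N$ and $\ell^{p'}_N$ uniformly. So this space has neither type $2$ nor cotype $2$, whereas $L^t$ has one of the two. Together with Theorem \ref{large}(2), this shows that an equivalence of the form \eqref{HW} can hold for all complex symbols only when $p=2$. In that case Theorem \ref{main} gives $\pi_r(T_\mu)\simeq\|\wt\mu\|_{L^2(\Cn\times\Cn)}$.

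\begin{thebibliography}{99}

\bibitem{BC94} C. Berger, L. Coburn, Heat flow and Berezin--Toeplitz estimates, Amer. J. Math., 116, 563--590 (1994).

\bibitem{CRW85} S. Cambanis, J. Rosi\'nski, W. Woyczy\'nski, Convergence of quadratic forms in $p$-stable random variables and $\theta_p$-radonifying operators, Ann. Probab., 13, 885--897 (1985).

\bibitem{CHW26} J. Chen, B. He, M. Wang, Absolutely summing Carleson embeddings on weighted Fock spaces with $A_\infty$-type weights, J. Operator Theory, 95, 119--151 (2026).

\bibitem{DJT95} J. Diestel, H. Jarchow, A. Tonge, Absolutely summing operators, Cambridge University Press (1995).

\bibitem{FHWZ} Z. Fan, B. He, X. Wang, Z. Zeng, Absolute summability from diagonal operators to Carleson embeddings and Hankel operators, arXiv:2511.22165.

\bibitem{Ga74} D. J. H. Garling, Diagonal mappings between sequence spaces, Studia Math., 51, 129--138 (1974).

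\bibitem{GL74} Y. Gordon, D. R. Lewis, Absolutely summing operators and local unconditional structures, Acta Math., 133, 27--48 (1974).

\bibitem{HJLL24} B. He, J. Jreis, P. Lef\`evre, Z. Lou, Absolutely summing Carleson embeddings on Bergman spaces, Adv. Math., 439, 109495 (2024).

\bibitem{HL14} Z. Hu, X. Lv, Toeplitz operators on Fock spaces $F^p(\varphi)$, Integr. Equ. Oper. Theory, 80, 33--59 (2014).

\bibitem{HW25} Z. Hu, E. Wang, Absolutely summing Toeplitz operators on Fock spaces, arXiv:2509.19967.

\bibitem{IZ10} J. Isralowitz, K. Zhu, Toeplitz operators on the Fock space, Integr. Equ. Oper. Theory, 66, 593--611 (2010).

\bibitem{Kw70} S. Kwapie\'n, On a theorem of L. Schwartz and its applications to absolutely summing operators, Studia Math., 38, 193--201 (1970).

\bibitem{LT91} M. Ledoux, M. Talagrand, Probability in Banach spaces, Springer (1991).

\bibitem{LR18} P. Lef\`evre, L. Rodr\'iguez-Piazza, Absolutely summing Carleson embeddings on Hardy spaces, Adv. Math., 340, 528--587 (2018).

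\bibitem{MLZ} T. Ma, Y. Lu, C. Zu, Nuclear Toeplitz operators between Fock spaces, arXiv:2601.10217.

\bibitem{Ma74} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque, 11 (1974).

\bibitem{PST12} C. Palazuelos, E. A. S\'anchez P\'erez, P. Tradacete, Maurey--Rosenthal factorization for $p$-summing operators and Dodds--Fremlin domination, J. Operator Theory, 68, 205--222 (2012).

\bibitem{Pi78} G. Pisier, Some results on Banach spaces without local unconditional structure, Compositio Math., 37, 3--19 (1978).

\bibitem{Ro70} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, Israel J. Math., 8, 273--303 (1970).

\bibitem{SV12} A. Schuster, D. Varolin, Toeplitz operators and Carleson measures on generalized Bargmann--Fock spaces, Integr. Equ. Oper. Theory, 72, 363--392 (2012).

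\bibitem{Sc78} C. Sch\"utt, Unconditionality in tensor products, Israel J. Math., 31, 209--216 (1978).

\bibitem{Si58} M. Sion, On general minimax theorems, Pacific J. Math., 8, 171--176 (1958).

\end{thebibliography}
\end{document}
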